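# Lifting codes from the discrete superposition model to Gaussian relay networks by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

*Abstract*—Anand and Kumar showed that any code for a discrete superposition network can be pruned into a code for the corresponding Gaussian relay network, at a rate loss independent of the channel gains. We give a short elementary proof. Color the integer lattice so that nearby points have different colors, keep the messages that produce the most common pattern of colors at the receivers, and let every node decode to a nearest point. The argument uses no typical sequences, entropy estimates or random selection, and it treats all topologies at once.

With $M$ receiving nodes, the loss is at most $M\log(\pi e(5M+3)^2)$ bits. The constant printed in the original theorem contains a counting slip, and we show that it is false for large $M$. Our constant is smaller than the corrected one for every $M$, and is optimal to leading order.

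## I. Introduction

A noiseless model of a wireless network is most useful when its codes can be run on the noisy network. Anand and Kumar [1, Theorem 3.1] showed that the discrete superposition model has this property. In a network with a source and $M$ other nodes, a code of rate $R$ for the model can be *lifted* to a Gaussian code of rate $R-M\kappa$, where $\kappa$ depends only on $M$. The source uses a subset of its codewords. Each relay recovers what it would have received in the model, and responds as it would have there.

The proof in [1] selects a random subset of the typical receptions at each node. It must then estimate how many codewords survive all the selections, bound a conditional entropy, and analyze a joint typicality decoder.

We observe that it is enough for the possible noiseless receptions of each node to be far apart, and that one application of the pigeonhole principle arranges this at all nodes simultaneously. The only probability left in the proof is Chebyshev's inequality for the energy of the noise.

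### A. Summary of previous work

Deterministic approximations of relay networks originate with Avestimehr, Diggavi and Tse [2]. The lifting theorem appeared in [1] and, with extensions, in [3]. Kannan, Raja and Viswanath [4] adapted it to broadcast networks, again through random pruning of typical sets. These are the closest proofs known to us. The later interface of [5] needs no pruning, but its model is noisy, so it does not address the same theorem.

From [1] we take the ideas of pruning, of interleaving copies of the code, of treating quantization error as a bounded perturbation, and of thinking in terms of a genie. Our other tools are also known. The greedy construction is of the kind used by Gilbert [6], and sending a color to a receiver with side information is due to Witsenhausen [7]. Freezing a signal at its most common value is the averaging step of the edge removal literature; see [8] and [9, proof of Theorem 3]. Our contribution is to combine these into a proof of the lifting theorem, and to determine the leading order of the loss.

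## II. Model

### A. System model

The nodes are $0,1,\ldots,M$, with source $0$ and destination $M$. They are joined by an arbitrary directed graph, possibly with cycles. Let $\mathcal N(j)$ be the set of nodes with a link to $j$, and let $D\le M$ be the largest size of these sets. We assume $D\geq 1$. In the Gaussian network,

$$y_j=\sum_{i\in\mathcal N(j)}h_{ij}x_i+z_j ,$$

where the gains $h_{ij}$ are complex, the noise is white $\mathcal{CN}(0,1)$, and each transmitter has average power at most $1$. Logarithms are to base 2, and $\|\cdot\|$ is the Euclidean norm.

### B. Discrete superposition model

For $u\in\mathbb C$, let $[u]$ be obtained by rounding the real and imaginary parts toward zero, so that $|u-[u]|<\sqrt2$. Put $h'_{ij}=[h_{ij}]$. In the discrete superposition network, node $j$ receives

$$y'_j=\sum_{i\in\mathcal N(j)}[h'_{ij}x_i]\ \in\ \mathbb Z+\imath\mathbb Z .$$

The real and imaginary parts of an input lie in $\{0,2^{-b},\ldots,1-2^{-b}\}$, where $b$ is the largest value of $\lfloor\log|\mathrm{Re}\,h_{ij}|\rfloor$ or $\lfloor\log|\mathrm{Im}\,h_{ij}|\rfloor$ over all links. Our proof uses only that these parts lie in $[0,1)$, so it also covers the rescaled alphabet of [3].

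A code of length $N$ consists of a source codeword for each message, maps giving every other node's symbol at time $t$ from its receptions before time $t$, and a decoder at the destination. Since there is no noise, each message is either always or never decoded correctly. As in [1], we discard messages of the second kind, which costs less than $1/N$ in rate if the error probability was below $1/2$. Thus a *code of rate $R$* has a set $\mathcal W$ of $2^{NR}$ messages, all decoded correctly.

## III. Lifting a coding scheme by coloring the lattice

Fix a code of rate $R$ and length $N$, and a positive integer $n$. Run $n$ copies of the code in $N$ *rounds* of $n$ channel uses each, where round $t$ carries the $t$-th symbol of every copy. A message is now an element $w\in\mathcal W^n$. It determines the block

$$\mathbf y'_{j,t}(w)\in\Lambda:=(\mathbb Z+\imath\mathbb Z)^n$$

that node $j$ receives in round $t$ in the superposition network.

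*Coloring the lattice:* Let

$$r:=(2.5D+1.1)\sqrt n ,$$

and let $K$ be the number of points of $\Lambda$ within distance $2r$ of the origin. Every point of $\Lambda$ has $K-1$ others within distance $2r$. Enumerate $\Lambda$, and give each point in turn the first color in $\{1,\ldots,K\}$ not yet given to any of those others. Distinct points of the same color are then more than $2r$ apart.

*Pruning the messages:* The *pattern* of $w$ is the array of colors of the $MN$ blocks $\mathbf y'_{j,t}(w)$, for $1\le j\le M$ and $1\le t\le N$. Let $\mathcal C_G$ be a largest set of messages that share a pattern, and put

$$\mathcal S_{j,t}:=\{\mathbf y'_{j,t}(w):w\in\mathcal C_G\}.$$

Each $\mathcal S_{j,t}$ is a finite set of points of one color.

*Operating the Gaussian network:* The source uses only messages in $\mathcal C_G$. Let $a=(1+\imath)/2$. Whenever the original code calls for the symbol $x$, a node transmits $x-a$, and node $j$ adds the constant $a\sum_{i\in\mathcal N(j)}h'_{ij}$ to every symbol it receives. Since $|x-a|^2\le 1/2$, the power constraint always holds.[^1]

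At the end of round $t$, node $j$ replaces its shifted block $\tilde{\mathbf y}_{j,t}$ by a nearest point of $\mathcal S_{j,t}$. It treats this point as its reception in the superposition network and continues with the original code. After round $N$, the destination applies the original decoder to each copy.

[^1]: The shift of the inputs is needed because a symbol in the alphabet of [1] can have power close to 2. With the alphabet of [3], the nodes may send $x$ itself, and node $j$ obtains the same $\tilde{\mathbf y}_{j,t}$ by also subtracting $a\sum_i h_{ij}$.

*Theorem 3.1:* Consider any Gaussian relay network and any code of rate $R$ and length $N$ for its discrete superposition model. For every $n$, the procedure above gives a Gaussian code of length $nN$ with rate at least $R-M\kappa_*$, where

$$\kappa_*:=\log\big(\pi e\,(5D+3)^2\big)\le\log\big(\pi e\,(5M+3)^2\big).$$

Every message has error probability at most $23MN/n$, which tends to $0$ as $n\to\infty$.

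This is the lifting theorem of [1]. The code is arbitrary, the new code is obtained by pruning it, the relay maps are unchanged, and the loss does not depend on the gains. The constant is compared with that of [1] in Section VI.

## IV. Proof of Theorem 3.1

Suppose that a genie told each node the color of its noiseless block. The node could then identify the block, because its observation is close to the block and other points of that color are far away. The genie's advice depends on the message alone, and not on the noise. So if the source uses only messages that share the same advice, the nodes know that advice in advance.

### A. The proof

*1) Counting the messages:* Center a unit cube of $\mathbb C^n=\mathbb R^{2n}$ at each of the $K$ lattice points within distance $2r$ of the origin. The cubes have disjoint interiors and lie in the ball of radius $2r+\sqrt{n/2}\le(5D+3)\sqrt n$. A ball of radius $s$ in $\mathbb C^n$ has volume $(\pi s^2)^n/n!$, and $n!\ge(n/e)^n$. Hence $K\le 2^{n\kappa_*}$. There are at most $K^{MN}$ patterns, so

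$$|\mathcal C_G|\ \ge\ 2^{nNR}/K^{MN}\ \ge\ 2^{nN(R-M\kappa_*)}.$$

*2) Comparing the two networks:* If the nodes use the same symbols $x_i$ in both networks, then the shifted reception of node $j$ is $\tilde y_j=y'_j+v_j+z_j$, where

$$v_j=\sum_{i\in\mathcal N(j)}\Big((h_{ij}-h'_{ij})(x_i-a)+\big(h'_{ij}x_i-[h'_{ij}x_i]\big)\Big).$$

Each summand has modulus at most $\sqrt2\cdot\frac1{\sqrt2}+\sqrt2<2.5$. Therefore

$$|v_j|\le 2.5D. \tag{1}$$

*3) Bounding the noise:* The energy $\|\mathbf z_{j,t}\|^2$ of a noise block has mean $n$ and variance $n$. By Chebyshev's inequality, it exceeds $1.21n$ with probability at most $1/(0.21^2n)<23/n$. So, except with probability at most $23MN/n$,

$$\|\mathbf z_{j,t}\|\le1.1\sqrt n\quad\text{for all } j,t. \tag{2}$$

*4) Decoding:* Let $w\in\mathcal C_G$ be sent, and assume (2). We show by induction on $t$ that each node $j$ decodes round $t$ to $\mathbf y'_{j,t}(w)$. If all earlier rounds were decoded correctly, then in round $t$ every node uses the symbols it would use in the superposition network. By (1) and (2),

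$$\|\tilde{\mathbf y}_{j,t}-\mathbf y'_{j,t}(w)\|\le 2.5D\sqrt n+1.1\sqrt n=r .$$

Every other point of $\mathcal S_{j,t}$ is more than $2r$ from $\mathbf y'_{j,t}(w)$, and hence more than $r$ from $\tilde{\mathbf y}_{j,t}$. So node $j$ decodes correctly, which completes the induction. In particular, the destination recovers all its noiseless receptions, and the original decoder returns $w$. ∎

For layered networks, [1] also lets a relay buffer its whole reception before it transmits. The same proof applies to such codes, with the induction in step 4 taken over the layers.

## V. MIMO networks

Suppose that each node has at most $L$ transmit and $L$ receive antennas, with unit power per antenna, and that the model quantizes the link between each pair of antennas. Record one color per receive antenna per round. There are at most $LM$ receive antennas outside the source, and each hears at most $LD$ inputs. Section IV therefore applies with $M$ and $D$ replaced by $LM$ and $LD$. The rate loss is at most

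$$LM\log\big(\pi e\,(5LD+3)^2\big).$$

## VI. The value of the constant

The constant printed in [1, (12)] is

$$\kappa=\log(12M-2)+11 .$$

Its first term bounds the entropy of a complex integer whose real and imaginary parts each range over $6M-1$ values. There are $(6M-1)^2$ such integers, rather than $2(6M-1)$. With this count corrected, the constant becomes $2\log(6M-1)+11$. Since $5M+3\le\frac85(6M-1)$, we have

$$\kappa_*<2\log(6M-1)+4.5\quad\text{for every } M .$$

Theorem 3.1 also gives the printed value whenever $D\le10\sqrt M$, and in particular for all networks with $M\le100$. Indeed, in that case

$$\pi e(5D+3)^2\le 2539\,\pi e M\le2^{11}(12M-2)$$

for $M\ge2$, and the case $M=1$ is immediate.

No proof can give the printed value in general, as the next result shows. It is not used in the proof of Theorem 3.1.

*Proposition 6.1:* Let $p,Q$ be positive integers, $P=2^p$ and $M=P+Q+1$. There is a network on $M+1$ nodes whose Gaussian capacity is at most $2p+2Q+1$, and whose superposition model has codes with rates tending to $2pQ$.

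*Proof:* Take two layers of relays, $A_1,\ldots,A_P$ and $B_1,\ldots,B_Q$, and let $b=Q(p+Q)$. Each link $A_i\to B_k$ has gain $2^k$. The links from the source to each $A_i$, and from each $B_k$ to the destination, have gain $2^b$. There are no other links.

The gains are real, so the superposition model acts separately on real and imaginary parts. We describe one part. Inputs have $b$ binary digits, and a link of gain $2^b$ conveys any integer in $[0,2^b)$ exactly.

The source sends $(s_1,\ldots,s_Q)\in\{0,\ldots,P-1\}^Q$ to all the $A_i$, which takes $pQ\le b$ bits. Relay $A_i$ then sends $x_{A_i}=\sum_{l=1}^Q2^{-l}\,\mathbf 1\{i\le s_l\}$, and $B_k$ receives

$$u_k=\sum_{i=1}^P\lfloor 2^kx_{A_i}\rfloor=\sum_{l\le k}2^{k-l}s_l<2^{p+Q}.$$

Next, $B_k$ sends $2^{(k-1)(p+Q)-b}u_k$. The destination reads $u_1,\ldots,u_Q$ as the digits of its reception in base $2^{p+Q}$, and computes $s_k=u_k-2u_{k-1}$, with $u_0=0$. Pipelining, and using both the real and imaginary parts, gives rate $2pQ(N-2)/N$.

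For the Gaussian network we use the cut-set bound [10, Sec. 15.10]. For any set $\Omega$ that contains the source but not the destination, the capacity is at most the supremum of $I(x_\Omega;y_{\Omega^c}\mid x_{\Omega^c})$ over joint input distributions that meet the power constraints. Take $\Omega=\{0,A_1,\ldots,A_P\}$. The only signals crossing this cut are $y_{B_k}=2^kS+z_{B_k}$, where $S=\sum_ix_{A_i}$ satisfies $\mathbb E|S|^2\le P^2$. This is a Gaussian channel with one input and $Q$ outputs, so the capacity is at most

$$\log\Big(1+P^2\sum_{k=1}^Q4^k\Big)\le\log\big(2P^24^Q\big)=2p+2Q+1. \qquad ∎$$

The two rates in Proposition 6.1 differ by $2(p-1)(Q-1)-3$. For $M=2^{30}$ and $p=26$, this exceeds $46M$, whereas the printed $\kappa$ is below $45$. For $p=\lfloor\log(M/\log M)\rfloor$, the difference is $(2-o(1))M\log M$.

Thus, for the model of [1], every lifting procedure must lose $(2-o(1))M\log M$ bits on some network, and Theorem 3.1 loses at most $2M\log M+O(M)$. The example exploits the separate rounding on each link. It does not apply to the model of [4], which rounds once after summation.

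## VII. Concluding remarks

The lifting theorem follows from a greedy coloring, the pigeonhole principle and the triangle inequality. The coloring depends only on $n$ and $D$, so one coloring serves all codes and all channel gains. As in [1], we make no claim that pruning or decoding is efficient. We have also not determined the lower-order terms of the optimal loss, or the first $M$ at which the printed constant fails.
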